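\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
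\DeclareMathOperator{\tr}{tr}

\title{Hilbert Sample Spaces for Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Driscoll's theorem decides whether a given reproducing kernel Hilbert space (RKHS) contains the samples of a Gaussian process. It does not say whether such a space exists or how to find one. This article solves both problems. On a complete separable metric space, some RKHS contains the samples if and only if, under every random design, the mean squared errors $v_n(t)$ of Gaussian process regression satisfy $\sum_n n^{-1/2}v_n(t)<\infty$ almost everywhere. Whenever any RKHS contains the samples, so does that of the square root of the covariance kernel with respect to a suitable measure. For strongly locally nondeterministic processes the criterion becomes a majorising measure condition, which extends Paszkiewicz's theorem on orthogonal series. We obtain explicit necessary and sufficient conditions for all stationary processes on sets of positive volume and for Mat\'ern processes on arbitrary sets, where the critical smoothness is half the packing dimension. We also prove, for arbitrary bounded designs, the conjecture of Xu and Stein on maximum likelihood estimation for the Gaussian kernel.
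\end{abstract}

\section{Introduction}

Let $(X(t))_{t\in T}$ be a zero-mean Gaussian process whose covariance kernel $K$ has the reproducing kernel Hilbert space (RKHS) $H(K)$. Unless its dimension is finite, $H(K)$ is too small to hold the samples of $X$. By the work of Driscoll~\cite{Driscoll} and Luki\'c and Beder~\cite{LukicBeder}, the RKHS of a second kernel $R$ holds them precisely when $H(K)\subset H(R)$ and the inclusion is Hilbert--Schmidt. This relation is written $R\gg K$.

Karvonen~\cite{Karvonen} asked how to construct such a kernel and how small a set of functions containing the samples can be made. He constructed kernels by rescaling an orthonormal basis of $H(K)$, and his description of the sample support set assumes that one of these scalings succeeds. Steinwart~\cite{Steinwart24} then showed that for some processes, Brownian motion among them, no RKHS of bounded functions contains the samples. Two questions remain:
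\begin{itemize}
\item For which $K$ is there a kernel $R$ such that $R\gg K$?
\item Is there a construction of $R$ that succeeds whenever success is possible, and is there a best choice?
\end{itemize}
The answers determine when results proved for functions in an RKHS can be applied to the samples of a Gaussian process.

\subsection{Contributions}

Assume that $T$ is a separable metric space and that $K$ is continuous with $K(t,t)\le1$. For $t_1,\dots,t_n\in T$ let $\mathsf K_n=(K(t_i,t_j))_{i,j=1}^n$ and $\mathsf k_n(t)=(K(t,t_i))_{i=1}^n$. Define the \emph{capacity} of $A\subset T$ as
\begin{equation}\label{eq:capacity}
\kappa(A)=\sup_{n\ge1}\ \sup_{t_1,\dots,t_n\in A}\ \frac{\tr(\mathsf K_n^{1/2})}{\sqrt n},
\end{equation}
where points may be repeated. If the $t_i$ are drawn independently from a probability measure $\nu$, then
\begin{equation}\label{eq:mse}
v_{\nu,n}(t)=\E\big[K(t,t)-\mathsf k_n(t)^{\mathsf T}(\mathsf K_n+\mathsf I_n)^{-1}\mathsf k_n(t)\big]
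\end{equation}
is the mean squared error at $t$ of Gaussian process regression from $n$ observations with standard normal noise. Finally, $R_\nu$ denotes the kernel obtained by replacing each eigenvalue in the Mercer expansion of $K$ with respect to $\nu$ by its square root, provided that the new series converges.

The first result answers the existence question with no assumption on $R$.

\begin{namedtheorem}[Main Result I (Theorem~\ref{thm:general})]
If $T$ is complete, the following are equivalent:
\begin{enumerate}
\item[(i)] Some RKHS contains the samples of $X$.
\item[(ii)] $T$ is a countable union of sets of finite capacity.
\item[(iii)] $H(R_\nu)$ contains the samples for some probability measure $\nu$.
\item[(iv)] For every probability measure $\nu$ we have $\sum_{n=1}^\infty n^{-1/2}v_{\nu,n}(t)<\infty$ for $\nu$-almost every $t$.
\end{enumerate}
\end{namedtheorem}

Thus the samples lie in an RKHS exactly when they can be learned from noisy data with squared error of smaller order than $n^{-1/2}$, in the summable sense of (iv). The second result identifies the best bounded kernel. We measure the size of a sample space by $\E\norm X_R^2\cdot\sup_tR(t,t)$, which does not change when $R$ is multiplied by a constant.

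\begin{namedtheorem}[Main Result II (Theorem~\ref{thm:bounded})]
We have
\[
\inf_{R\gg K}\ \E\norm X_R^2\cdot\sup_{t\in T}R(t,t)=\kappa(T)^2 .
\]
This number is finite if and only if every zero-mean process with covariance $K$, Gaussian or not, is almost surely bounded on each countable set. If it is finite and $T$ is compact, the infimum is attained by a kernel $R_\nu$ whose RKHS is contained in that of every other minimiser.
\end{namedtheorem}

The third result makes the criterion explicit. Let $B(t,r)$ be the open ball in the canonical distance $d_K(t,t')=(\E[X(t)-X(t')]^2)^{1/2}$.

\begin{namedtheorem}[Main Result III (Theorems~\ref{thm:majorising}, \ref{thm:stationary} and~\ref{thm:matern})]
\leavevmode
\begin{enumerate}
\item[(a)] A strongly locally nondeterministic process has its samples in some RKHS if and only if there is a probability measure $\nu$ such that
\[
\int_0^1\frac{\mathrm dr}{\sqrt{\nu(B(t,r))}}<\infty\quad\text{for every }t\in T.
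\]
\item[(b)] A stationary process with spectral measure $\Lambda$ on a set $T\subset\R^d$ of positive Lebesgue measure has its samples in some RKHS if and only if $\sum_{k\in\Z^d}\Lambda(k+[0,1)^d)^{1/2}<\infty$.
\item[(c)] A Mat\'ern process of any smoothness $s>0$ on any $T\subset\R^d$ obeys the criterion in (a), with balls defined by $|t-t'|^s$. The criterion holds if the packing dimension of $T$ is less than $2s$ and fails if it is greater than $2s$.
\end{enumerate}
\end{namedtheorem}

The three results rest on one observation. The diagonal of $R_\nu$ is an integral of posterior variances over all noise levels, and it behaves like a potential of $\nu$. Section~\ref{sec:mle}, which can be read independently, settles the conjecture of Xu and Stein~\cite{XuStein} that was the main application considered in~\cite{Karvonen}.

\subsection{On Measurability and Versions}

We use the generalised Driscoll's theorem in the following form; see \cite[Theorem~7.4]{LukicBeder} and \cite[Section~1]{Steinwart24}.

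\begin{theorem}[Luki\'c and Beder]\label{thm:LB}
Let $R$ be any kernel on $T$ and let the probability space be complete. If $R\gg K$, some version of $X$ has almost all of its paths in $H(R)$. Otherwise the paths of every version are in $H(R)$ with probability zero.
\end{theorem}

In the first case we say that $H(R)$ \emph{contains the samples}. If both $R$ and the paths of $X$ are continuous, there is no need to pass to a version. For $R\gg K$ and any orthonormal basis $(\phi_j)$ of $H(K)$ we write $\tau(R)=\sum_j\norm{\phi_j}_R^2$. This number equals $\E\norm X_R^2$.

\subsection{Notation and Terminology}

Kernels are real and positive-semidefinite. Norms and inner products without a subscript are those of $H(K)$, and $k_t=K(\cdot,t)$, so that $d_K(t,t')=\norm{k_t-k_{t'}}$. The operator $u\otimes u$ maps $f$ to $\ip fu u$, and $\norm\cdot_1$ is the trace norm. Measures on $T$ are finite Borel measures, and $\Pro(T)$ is the set of probability measures with the weak topology. This space is separable and metrisable, it is Polish if $T$ is, and empirical measures are dense in it~\cite[Chapter~II]{Parthasarathy}.

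\subsection{Standing Assumptions}

We assume that (i) $T$ is a separable metric space, (ii) $K$ is continuous, and (iii) $K(t,t)\le1$ for all $t$. These assumptions lose nothing as far as the existence of $R\gg K$ is concerned. Division of $X(t)$ by $(1+K(t,t))^{1/2}$ gives (iii). If $H(K)$ is not separable, it has no Hilbert--Schmidt embedding. If it is separable, then (i) and (ii) hold for $d_K$ once points at distance zero are identified. Completeness of $T$ is assumed only where stated.

\section{Related Work}

Powers of kernels~\cite{SteinwartScovel} were used as sample spaces by Steinwart~\cite{Steinwart19} and generalised to scaled kernels by Karvonen~\cite{Karvonen}. The kernel $R_\nu$ belongs to both families. In~\cite{Karvonen} the measure in the power construction is regarded as a nuisance parameter. Our results show that the exponent can be fixed at $1/2$ if the measure is chosen well. Driscoll's test for a given space has recently been extended to Banach spaces~\cite{KarvonenSorensen}.

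The closest work is that of Steinwart~\cite{Steinwart24}. He proves that if an RKHS of bounded functions contains the samples, then $H(K)\to L^2(\nu)$ is nuclear for every $\nu$, and he gives a version for RKHSs with a measurable envelope. His converse, which uses the square root kernel, assumes uniformly bounded eigenfunctions or an embedding of an interpolation space into $L^\infty$. He also settles several families of processes, including those of Sobolev type on sets with non-empty interior. Theorem~\ref{thm:bounded} shows that his necessary condition is always sufficient, and Theorem~\ref{thm:general} removes all conditions on the RKHS.

Hilbertian supports of Gaussian measures on Banach spaces are an old subject~\cite{ChobanjanTarieladze}. The bare equivalence of (i) and (ii) in Theorem~\ref{thm:bounded} is closely related to the classical factorisation theorems for summing operators~\cite{DJT}. The finite-dimensional Lemma~\ref{lem:finite} is a case of Kiefer's equivalence theorem for optimal designs~\cite{Kiefer}, and the same duality occurs in differential privacy~\cite{NikolovTang}. To our knowledge, the almost everywhere criterion of Theorem~\ref{thm:general} and the characterisations in Main Result~III are new.

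The integral in Main Result~III is familiar from the study of all processes whose increments are bounded by a given metric~\cite{Talagrand}. Necessity is more delicate when the whole covariance is prescribed. For the Brownian covariance it is the theorem of Paszkiewicz~\cite{Paszkiewicz} on orthogonal series, reproved by Bednorz~\cite{Bednorz}, which we recover in Section~\ref{sec:brownian}. For that covariance, integrated estimates similar to~\eqref{eq:twosided} are also known in the spectral theory of strings~\cite{Kac}. The sum in (b) is the Birman--Solomyak trace class condition~\cite[Chapter~4]{Simon}, and our proof of its necessity adapts the standard argument. We also borrow the variational view of posterior variances as regularised Christoffel functions~\cite{Pauwels} and a leave-one-out argument of Mourtada and Rosasco~\cite{MourtadaRosasco}.

\section{Potentials and Square Root Kernels}\label{sec:potentials}

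Let $S$ be a positive trace class operator on $H(K)$. Let $(\phi_j)$ be an orthonormal basis of $H(K)$ such that $S\phi_j=\lambda_j\phi_j$, zero eigenvalues included. For $u\in H(K)$ set
\begin{equation}\label{eq:seminorm}
|u|_S^2=\sum_j\frac{\ip u{\phi_j}^2}{\sqrt{\lambda_j}}=\frac1\pi\int_0^\infty\ip{(I+xS)^{-1}u}u\frac{\mathrm dx}{\sqrt x}\in[0,\infty],
\end{equation}
where $0/0=0$ and $a/0=\infty$ for $a>0$. The two expressions agree because $\int_0^\infty(1+x\lambda)^{-1}x^{-1/2}\dd x=\pi\lambda^{-1/2}$. The map $u\mapsto|u|_S$ is lower semicontinuous and satisfies the triangle inequality. We shall often use the formulae
\begin{equation}\label{eq:variational}
\ip{(I+xS)^{-1}u}u=\sup_{f\ne0}\frac{\ip fu^2}{\norm f^2+x\ip{Sf}f}=\sup_f\big\{2\ip fu-\norm f^2-x\ip{Sf}f\big\}.
\end{equation}
Together with~\eqref{eq:seminorm} they show that
\begin{equation}\label{eq:monotone}
S'\le cS\quad\text{implies}\quad|u|_S^2\le\sqrt c\,|u|_{S'}^2 .
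\end{equation}

For a measure $\nu$ let $\iota_\nu\colon H(K)\to L^2(\nu)$ be the natural map and let $S_\nu=\iota_\nu^*\iota_\nu=\int k_t\otimes k_t\dd\nu(t)$. Thus $\ip{S_\nu f}f=\int f^2\dd\nu$. Unless stated otherwise, $(\lambda_j,\phi_j)$ are the eigenpairs of $S_\nu$. They satisfy $\int\phi_i\phi_j\dd\nu=\lambda_j\delta_{ij}$. We abbreviate $|u|_\nu=|u|_{S_\nu}$ and
\begin{equation}\label{eq:V}
V_\nu(x,t)=\ip{(I+xS_\nu)^{-1}k_t}{k_t}=\sup_{f\neq0}\frac{f(t)^2}{\norm f^2+x\int f^2\dd\nu}.
\end{equation}
This is the posterior variance of $X(t)$ when $X$ is observed in white noise of precision $x\nu$.

\begin{definition}[Potential and energy]
The \emph{potential} and the \emph{energy} of $\nu$ are
\[
U_\nu(t)=|k_t|_\nu^2=\frac1\pi\int_0^\infty V_\nu(x,t)\frac{\mathrm dx}{\sqrt x}\quad\text{and}\quad\En(\nu)=\int U_\nu\dd\nu=\sum_j\sqrt{\lambda_j}=\norm{\iota_\nu}_1 .
\]
We call $\nu\in\Pro(T)$ \emph{admissible} if $\En(\nu)<\infty$ and $U_\nu(t)<\infty$ for every $t\in T$.
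\end{definition}

The capacity~\eqref{eq:capacity} is the supremum of the energies of empirical measures on $A$. If $\nu$ is concentrated on $A$ and $t\in A$, then $U_\nu(t)$ and $\En(\nu)$ are unchanged when $K$ is restricted to $A$, because both are computed in the closed span of $\{k_t:t\in A\}$.

\begin{lemma}\label{lem:basic}
Potentials and energies have the following properties.
\begin{enumerate}
\item[(a)] If $\mu\le\nu$, then $U_\nu\le U_\mu$ and $\En(\mu)\le\En(\nu)$. Moreover, $\En(c\nu)=\sqrt c\,\En(\nu)$ and $\En(\sum_m\nu_m)\le\sum_m\En(\nu_m)$.
\item[(b)] $\En(\mu)^2\le\En(\nu)\int U_\nu\dd\mu$ whenever both factors on the right are finite.
\item[(c)] The map $(\nu,t)\mapsto U_\nu(t)$ is lower semicontinuous on $\Pro(T)\times T$. On $\Pro(T)$ the energy is lower semicontinuous and $\Delta(\nu)=\int(1+U_\nu)^{-1}\dd\nu$ is upper semicontinuous.
\item[(d)] $\En(\nu)\le\kappa(A)$ if $\nu$ has mass at most one and is concentrated on the closure $\overline A$. Consequently $\kappa(\overline A)=\kappa(A)$ and $\kappa(A\cup A')\le\kappa(A)+\kappa(A')$.
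\end{enumerate}
\end{lemma}

\begin{proof}
(a) The monotonicity statements follow from~\eqref{eq:monotone} and the min-max principle, and the scaling is clear. If $\nu=\sum_m\nu_m$, then $\En(\nu)=\sum_m\int U_\nu\dd\nu_m\le\sum_m\int U_{\nu_m}\dd\nu_m$.

(b) We have $\norm{\iota_\mu}_1\le\sum_j\norm{\phi_j}_{L^2(\mu)}$. The terms with $\lambda_j=0$ vanish because $\int U_\nu\dd\mu<\infty$. Apply the Cauchy--Schwarz inequality with weights $\sqrt{\lambda_j}$ to the others.

(c) Elements of $H(K)$ are bounded and continuous, so~\eqref{eq:V} expresses $V_\nu(x,t)$ as a supremum of continuous functions of $(\nu,t)$. Fatou's lemma gives the first claim. If $\nu_m\to\nu$, then the product measures $\delta_{\nu_m}\times\nu_m$ converge weakly to $\delta_\nu\times\nu$ on $\Pro(T)\times T$. The other two claims follow from the portmanteau theorem.

(d) Empirical measures on $A$ are dense in $\Pro(\overline A)$. Now use (c) and (a).
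\end{proof}

\begin{proposition}\label{prop:root}
If $\nu$ is admissible, then every $\lambda_j$ is positive and the \emph{square root kernel}
\[
R_\nu(t,t')=\sum_j\lambda_j^{-1/2}\phi_j(t)\phi_j(t')
\]
satisfies $R_\nu\gg K$, $R_\nu(t,t)=U_\nu(t)$ and $\tau(R_\nu)=\En(\nu)$. The functions $\lambda_j^{-1/4}\phi_j$ form an orthonormal basis of $H(R_\nu)$. Conversely, every $R\gg K$ and $A\subset T$ satisfy
\begin{equation}\label{eq:weak}
\kappa(A)^2\le\tau(R)\sup_{t\in A}R(t,t).
\end{equation}
\end{proposition}

\begin{proof}
If $\lambda_j=0$, finiteness of $U_\nu$ would force $\phi_j$ to vanish on $T$, which is impossible. The series converges by the Cauchy--Schwarz inequality. Its RKHS consists of the pointwise sums $\sum_jc_j\lambda_j^{-1/4}\phi_j$ with $c\in\ell^2$, normed by the smallest possible $\norm c_{\ell^2}$. Such a sum also converges in $L^2(\nu)$, where its squared norm is $\sum_jc_j^2\sqrt{\lambda_j}$. The coefficients are therefore unique, which proves the claim about the basis. Since the $\lambda_j$ are bounded, $H(K)\subset H(R_\nu)$, and $\sum_j\norm{\phi_j}_{R_\nu}^2=\sum_j\sqrt{\lambda_j}$.

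The last claim is the argument of~\cite{Steinwart24}. For an empirical measure $\mu$ on $A$, the map $\iota_\mu$ is the composition of $H(K)\to H(R)$ and $H(R)\to L^2(\mu)$. These have squared Hilbert--Schmidt norms $\tau(R)$ and $\int R(t,t)\dd\mu(t)$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $u_1,\dots,u_N\in H(K)$. For a probability vector $p$ let $S_p=\sum_ip_i\,u_i\otimes u_i$, and let $M=\max_p\tr S_p^{1/2}$. There is a maximiser $p$ such that $|u_i|_{S_p}^2\le M$ for every $i$, with equality whenever $p_i>0$.
\end{lemma}

\begin{proof}
If every $p_i$ is positive, $S_p$ is invertible on the span of the $u_i$, and the derivative of $\tr S_p^{1/2}$ with respect to $p_i$ is $\frac12|u_i|_{S_p}^2$. For $\varepsilon>0$ the function $\tr S_p^{1/2}+\varepsilon\sum_i\log p_i$ has a maximiser in the open simplex. At this point $\frac12|u_i|_{S_p}^2+\varepsilon/p_i$ does not depend on $i$. Averaging with weights $p_i$ shows that the common value is $\frac12\tr S_p^{1/2}+\varepsilon N$. Hence $|u_i|_{S_p}^2\le M+2\varepsilon N$.

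Any limit point $p$ of these maximisers as $\varepsilon\to0$ maximises $\tr S_p^{1/2}$. By~\eqref{eq:variational} and Fatou's lemma, $|u_i|^2_{S_p}$ is lower semicontinuous in $p$, so it is at most $M$ in the limit. The claim about equality follows from $\sum_ip_i|u_i|_{S_p}^2=M$.
\end{proof}

Taking the vectors $k_t$ for $t$ in a finite set $F\subset T$ gives $\nu\in\Pro(F)$ such that
\begin{equation}\label{eq:equilibrium}
\En(\nu)=\kappa(F),\qquad U_\nu\le\kappa(F)\ \text{ on }F,\qquad U_\nu=\kappa(F)\ \ \nu\text{-almost everywhere}.
\end{equation}
We call $\nu$ an \emph{equilibrium measure} of $F$.

\section{Sample Path Properties}

We first treat bounded kernels, then arbitrary kernels, and finally relate the potential to the geometry of $T$.

\subsection{Bounded Kernels and the Optimal Sample Space}

\begin{theorem}\label{thm:bounded}
Let $\kappa=\kappa(T)$. With the convention $\inf\emptyset=\infty$,
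\begin{equation}\label{eq:minimax}
\kappa^2=\inf_{R\gg K}\tau(R)\sup_{t\in T}R(t,t)\quad\text{and}\quad\kappa=\inf_{\nu\in\Pro(T)}\sup_{t\in T}U_\nu(t).
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[(i)] The RKHS of some bounded kernel contains the samples.
\item[(ii)] $\kappa<\infty$.
\item[(iii)] $\En(\nu)<\infty$ for every $\nu\in\Pro(T)$.
\item[(iv)] There is an admissible $\nu$ such that $R_\nu$ is bounded and continuous.
\item[(v)] Every zero-mean process with covariance $K$ is almost surely bounded on each countable subset of $T$.
\end{enumerate}
If these hold and $T$ is compact, there is $\nu\in\Pro(T)$ such that $\sup_tR_\nu(t,t)=\tau(R_\nu)=\kappa$. Moreover, $H(R_\nu)$ is isometrically contained in $H(R)$ for every $R\gg K$ such that $\sup_tR(t,t)\le\kappa$ and $\tau(R)\le\kappa$.
\end{theorem}

\begin{proof}
The case $K=0$ is trivial, so let $\kappa>0$. In Steps 1--3 we assume (ii) and construct the measure in (iv).

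\emph{Step 1: an enclosing ellipsoid.} Let $F_1\subset F_2\subset\cdots$ be finite sets with dense union and let $\nu_m$ be their equilibrium measures. The operators $\Gamma_m=S_{\nu_m}^{1/2}$ have trace at most $\kappa$. For $t\in F_m$ and $f\in H(K)$ the Cauchy--Schwarz inequality gives
\[
f(t)^2\le U_{\nu_m}(t)\ip{\Gamma_mf}f\le\kappa\ip{\Gamma_mf}f .
\]
A subsequence of $(\Gamma_m)$ converges in the weak operator topology to a positive operator $\Gamma$, and $\tr\Gamma\le\kappa$ by Fatou's lemma. As $f$ is continuous, $f(t)^2\le\kappa\ip{\Gamma f}f$ for all $t\in T$. In particular, $\Gamma$ is injective. Let $(e_j)$ be an orthonormal eigenbasis of $\Gamma$ with eigenvalues $a_j>0$. Choosing $f=\sum_{j\le J}a_j^{-1}e_j(t)e_j$ and letting $J\to\infty$ gives
\begin{equation}\label{eq:ellipsoid}
\sum_ja_j\le\kappa\quad\text{and}\quad\sum_j\frac{e_j(t)^2}{a_j}\le\kappa\quad\text{for every }t\in T.
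\end{equation}
Thus $\sum_{j>J}e_j(t)^2\to0$ uniformly in $t$, and $T$ is totally bounded under $d_K$.

\emph{Step 2: small increments have small energy.} Let $w(r)$ be the supremum of $\tr S^{1/2}$ over finite convex combinations $S=\sum_ip_i\,u_i\otimes u_i$ in which $u_i=k_{t_i}-k_{t_i'}$ and $\norm{u_i}\le r$. For such $S$, \eqref{eq:ellipsoid} gives $\sum_ja_j^{-1}\ip{Se_j}{e_j}\le4\kappa$. Hence, for every $J$,
\[
\tr S^{1/2}\le\sum_j\ip{Se_j}{e_j}^{1/2}\le Jr+2\Big(\kappa\sum_{j>J}a_j\Big)^{1/2}.
\]
It follows that $w(r)\to0$ as $r\to0$.

\emph{Step 3: chaining.} Fix $\varepsilon\in(0,1)$ and choose $r_m\downarrow0$ such that $w(2r_{m-1})\le\varepsilon^38^{-m}$ for $m\ge1$. For $m\geq0$ choose maps $\pi_m\colon T\to T$ of finite range such that $d_K(t,\pi_mt)\le r_m$. For each $m\ge1$ the vectors $u_m(t)=k_{\pi_mt}-k_{\pi_{m-1}t}$ form a finite set. Lemma~\ref{lem:finite} provides a convex combination $S_m$ of the kind used in Step~2 such that $|u_m(t)|_{S_m}^2\le\varepsilon^38^{-m}$ for all $t$. The corresponding measure $\mu_m=\frac12\sum_ip_i(\delta_{t_i}+\delta_{t_i'})$ satisfies $S_m\le4S_{\mu_m}$. Let $\mu_0$ be an equilibrium measure of $\pi_0(T)$ and set
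\[
\nu=(1-\varepsilon)\mu_0+\varepsilon\sum_{m=1}^\infty2^{-m}\mu_m .
\]
Then $S_m\le2^{m+2}\varepsilon^{-1}S_\nu$, so that $|u_m(t)|_\nu\le2\varepsilon2^{-m}$ by~\eqref{eq:monotone}. The triangle inequality and lower semicontinuity yield
\begin{equation}\label{eq:chain}
|k_t-k_{\pi_mt}|_\nu\le2\varepsilon2^{-m}\quad\text{and}\quad U_\nu(t)^{1/2}\le(1-\varepsilon)^{-1/4}\kappa^{1/2}+2\varepsilon
\end{equation}
for all $t\in T$ and $m\ge0$. Hence $\nu$ is admissible and $R_\nu$ is bounded. By the first inequality, the tail $(\sum_{j>J}\lambda_j^{-1/2}\phi_j(t)^2)^{1/2}$ exceeds its maximum over the finite set $\pi_m(T)$ by at most $2\varepsilon2^{-m}$. The series defining $R_\nu$ therefore converges uniformly, and $R_\nu$ is continuous.

This proves that (ii) implies (iv). By Proposition~\ref{prop:root}, (iv) implies (i) and (i) implies (ii). Any $\nu\in\Pro(T)$ with bounded potential is admissible and satisfies
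\[
\kappa^2\le\inf_{R\gg K}\tau(R)\sup_tR(t,t)\le\En(\nu)\sup_tU_\nu(t)\le\sup_tU_\nu(t)^2 .
\]
Letting $\varepsilon\to0$ in~\eqref{eq:chain} proves~\eqref{eq:minimax} when $\kappa<\infty$. When $\kappa=\infty$, both infima are infinite by~\eqref{eq:weak}.

\emph{Step 4: conditions (iii) and (v).} Lemma~\ref{lem:basic}(d) shows that (ii) implies (iii). Assume (iv) and let $Y$ have mean zero and covariance $K$. Let $\xi_j$ be the image of $\phi_j$ under the isometry defined by $k_t\mapsto Y(t)$. Then $Y(t)=\sum_j\xi_j\phi_j(t)$, so for each $t$ we have $Y(t)^2\le U_\nu(t)\sum_j\sqrt{\lambda_j}\,\xi_j^2$ almost surely. The last sum has mean $\En(\nu)<\infty$, and (v) follows.

Now suppose that $\kappa=\infty$. For $m\ge1$ choose a finite set $F_m$ with $\kappa(F_m)\ge2^m$ and an equilibrium measure $\nu_m$. The energy of $\sum_m2^{-m}\nu_m$ is at least $2^{m/2}$ for every $m$, so (iii) fails. Using the eigenpairs of $S_{\nu_m}$, define
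\[
Y_m(t)=\epsilon_m\sum_{\lambda_j>0}\lambda_j^{-1/2}\phi_j(\theta_m)\phi_j(t)+\sum_{\lambda_j=0}\zeta_{m,j}\phi_j(t).
\]
Here $\theta_m\sim\nu_m$, the $\epsilon_m$ are uniform signs, the $\zeta_{m,j}$ are standard normal, and all are independent. The coefficients of the $\phi_j$ are orthonormal, so $Y_m$ is a symmetric process with covariance $K$. The second sum vanishes on $F_m$, and $|Y_m(\theta_m)|=U_{\nu_m}(\theta_m)\ge2^m$ almost surely by~\eqref{eq:equilibrium}. The process $Y=\sum_m2^{-m/2}Y_m$ also has covariance $K$. Since $Y-2^{-m/2}Y_m$ is symmetric and independent of $(Y_m,\theta_m)$, we have $\max_{F_m}|Y|\ge2^{m/2}$ with probability at least $1/2$. Thus $Y$ is unbounded on $\bigcup_mF_m$ with probability at least $1/2$, and (v) fails.

\emph{Step 5: the optimal kernel.} Let $T$ be compact and $\kappa<\infty$. A subsequence of the measures $\nu_m$ in Step~1 converges to some $\nu\in\Pro(T)$. Lemma~\ref{lem:basic}(c) gives $U_\nu\le\kappa$, first on $\bigcup_mF_m$ and then on $T$. Hence $\En(\nu)\le\kappa$, and~\eqref{eq:weak} forces $\sup_tU_\nu(t)=\En(\nu)=\kappa$.

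Let $R$ be as in the statement and let $G$ be the closure of $H(K)$ in $H(R)$. The space $G$ is separable and consists of continuous functions, and its kernel is at most $\kappa$ on the diagonal. The natural map $\iota\colon G\to L^2(\nu)$ therefore has squared Hilbert--Schmidt norm at most $\kappa$. The functions $\psi_j=\lambda_j^{-1/2}\phi_j$ are orthonormal in $L^2(\nu)$, so
\[
\sum_j\norm{\phi_j-\iota^*\psi_j}_R^2=\tau(R)-2\sum_j\sqrt{\lambda_j}+\sum_j\norm{\iota^*\psi_j}_R^2\le\kappa-2\kappa+\kappa=0 .
\]
Consequently $\ip{\phi_i}{\phi_j}_R=\ip{\phi_i}{\psi_j}_{L^2(\nu)}=\sqrt{\lambda_j}\,\delta_{ij}$. The orthonormal basis $(\lambda_j^{-1/4}\phi_j)$ of $H(R_\nu)$ is thus orthonormal in $H(R)$, which proves the last claim.
\end{proof}

\subsection{Arbitrary Kernels}

\begin{theorem}\label{thm:general}
The following are equivalent:
\begin{enumerate}
\item[(i)] Some RKHS contains the samples.
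\item[(ii)] $T$ is a countable union of sets of finite capacity.
\item[(iii)] There is an admissible measure $\nu$, and hence $H(R_\nu)$ contains the samples.
\end{enumerate}
These conditions imply:
\begin{enumerate}
\item[(iv)] For every $\nu\in\Pro(T)$, both $U_\nu(t)$ and $\sum_{n=1}^\infty n^{-1/2}v_{\nu,n}(t)$ are finite for $\nu$-almost every $t$.
\end{enumerate}
If $T$ is complete and (i)--(iii) fail, there is $\nu\in\Pro(T)$ for which both quantities in (iv) are infinite for $\nu$-almost every $t$.
\end{theorem}

\begin{proof}
If $R\gg K$, the sets $\{t:R(t,t)\le m\}$ cover $T$ and have finite capacity by~\eqref{eq:weak}. Thus (i) implies (ii). Suppose that $T=\bigcup_mT_m$ with $\kappa(T_m)<\infty$. By Lemma~\ref{lem:basic}(d) we may take the $T_m$ to be closed and non-empty. Theorem~\ref{thm:bounded} gives $\nu_m\in\Pro(T_m)$ whose potential is bounded on $T_m$. Choose positive $p_m$ that sum to one and satisfy $\sum_m\sqrt{p_m}\,\kappa(T_m)<\infty$. Then $\sum_mp_m\nu_m$ is admissible by~\eqref{eq:monotone} and Lemma~\ref{lem:basic}(a). Thus (ii) implies (iii), which implies (i) by Proposition~\ref{prop:root}.

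\emph{Proof of (iv).} By the Woodbury identity, \eqref{eq:mse} can be written as
\[
v_{\nu,n}(t)=\E\Big\langle\Big(I+\sum_{i=1}^nk_{t_i}\otimes k_{t_i}\Big)^{-1}k_t,k_t\Big\rangle .
\]
The last expression in~\eqref{eq:variational} shows that a bounded random positive operator $G$ satisfies
\begin{equation}\label{eq:jensen}
\E(I+G)^{-1}\ge(I+\E G)^{-1}.
\end{equation}
Hence $v_{\nu,n}(t)\ge V_\nu(n,t)$. Since $V_\nu(x,t)$ is at most one and decreases in $x$,
\begin{equation}\label{eq:U-series}
\pi U_\nu(t)\le2+\sum_{n=1}^\infty n^{-1/2}v_{\nu,n}(t).
\end{equation}
It therefore suffices to show that the series is $\nu$-integrable over every closed set $A$ of finite capacity.

Let $u_i=\mathbf 1_A(t_i)k_{t_i}$ and $G_n=\sum_{i\le n}u_i\otimes u_i$, and let $\lambda_j$ be the eigenvalues of $S_{\nu|_A}$. Put $b=\ip{(I+G_n)^{-1}u_{n+1}}{u_{n+1}}\in[0,1]$. The Sherman--Morrison formula gives $\ip{(I+G_{n+1})^{-1}u_{n+1}}{u_{n+1}}=b/(1+b)\ge b/2$. Discarding the observations outside $A$, and then using exchangeability and~\eqref{eq:jensen}, we obtain
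\[
\int_Av_{\nu,n}\dd\nu\le\E b\le\frac2{n+1}\E\tr\big[I-(I+G_{n+1})^{-1}\big]\le2\sum_j\frac{\lambda_j}{1+(n+1)\lambda_j}.
\]
Comparison of the sum over $n$ with an integral now gives
\[
\int_A\sum_{n=1}^\infty n^{-1/2}v_{\nu,n}\dd\nu\le2\pi\sum_j\sqrt{\lambda_j}\le2\pi\kappa(A).
\]

\emph{Proof of the last claim.} Let $T$ be complete and suppose that (ii) fails. Call a set small if it is a countable union of sets of finite capacity. The union $O$ of all small open sets is small by the Lindel\"of property. Hence $Z=T\setminus O$ is closed and non-empty. Every non-empty relatively open subset of $Z$ has infinite capacity. Indeed, if $O'$ is open and $\kappa(O'\cap Z)<\infty$, then $O'$ is small and so does not meet $Z$.

Recall that $\Delta(\nu)=\int(1+U_\nu)^{-1}\dd\nu$. By Lemma~\ref{lem:basic}(c), the set $\{\nu\in\Pro(Z):\Delta(\nu)<1/L\}$ is open for every integer $L\ge1$. We claim that it is dense. Baire's theorem in $\Pro(Z)$ then provides $\nu$ with $\Delta(\nu)=0$. For this measure $U_\nu=\infty$ almost everywhere, and~\eqref{eq:U-series} finishes the proof.

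To prove the claim, fix an empirical measure $\mu=q^{-1}\sum_{i=1}^q\delta_{z_i}$ on $Z$ and let $M\ge1$. The part of $Z$ within distance $1/M$ of $z_i$ has infinite capacity. Adding a point to a set increases its capacity by at most one, so this part contains a finite set $F_i$ with $M\le\kappa(F_i)\le2M$. Let $\nu_i$ be an equilibrium measure of $F_i$ and set $\nu=q^{-1}\sum_i\nu_i$. Then $\En(\nu)\le2qM$.

Mixing the measures can lower their potentials, and we must show that $U_\nu$ is still large at most points. Let $A=\{U_\nu\le\sqrt M\}$ and $\eta=\nu_i|_A$. By Lemma~\ref{lem:basic}(a) and~\eqref{eq:equilibrium},
\[
\En(\eta)=\int U_\eta\dd\eta\ge\int U_{\nu_i}\dd\eta\ge M\nu_i(A).
\]
On the other hand, Lemma~\ref{lem:basic}(b) gives $\En(\eta)^2\le2qM\cdot\sqrt M\,\nu_i(A)$. Hence $\nu_i(A)\le2q/\sqrt M$ for every $i$, and $\Delta(\nu)\le(2q+1)/\sqrt M$. As $M\to\infty$ we thus have $\nu\to\mu$ and $\Delta(\nu)\to0$, which proves the claim.
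\end{proof}

\subsection{Majorising Measures}

Let $B(t,r)=\{t'\in T:d_K(t,t')<r\}$ and define
\[
\M_\nu(t)=\int_0^1\frac{\mathrm dr}{\sqrt{\nu(B(t,r))}} .
\]

\begin{definition}[Strong local nondeterminism]
The process $X$ is \emph{strongly locally nondeterministic} with constant $c\in(0,1]$ if
\[
\operatorname{Var}\big[X(t)\,\big|\,X(t'):t'\notin B(t,r)\big]\ge c^2r^2\quad\text{for all }t\in T\text{ and }0<r\le1 .
\]
\end{definition}

Examples include fractional Brownian fields on compact sets that avoid the origin~\cite{Pitt} and many anisotropic fields~\cite{Xiao}. The property is inherited by restrictions to subsets. The next theorem shows that it makes the diagonal of the square root kernel comparable to the majorising measure integral at every point. No doubling or regularity condition is imposed on $T$ or $\nu$.

\begin{theorem}\label{thm:majorising}
Let $X$ be strongly locally nondeterministic with constant $c$. Then
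\begin{equation}\label{eq:twosided}
\frac{c^2}4\,\M_\nu(t)\le U_\nu(t)\le3\,\M_\nu(t)\quad\text{for all }\nu\in\Pro(T)\text{ and }t\in T.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] The conditions of Theorem~\ref{thm:bounded} hold if and only if $\M_\nu$ is bounded on $T$ for some $\nu\in\Pro(T)$.
\item[(b)] Some RKHS contains the samples if and only if $\M_\nu$ is finite on $T$ for some $\nu\in\Pro(T)$.
\end{enumerate}
The upper bound in~\eqref{eq:twosided} and both ``if'' statements hold without local nondeterminism.
\end{theorem}

\begin{proof}
Fix $\nu$ and $t$ and write $m(r)=\nu(B(t,r))$. For $y>0$ let
\[
\rho(y)=\sup\{r\in(0,1]:y^2r^2m(r)<1\}.
\]
The substitution $x=y^2$ and Tonelli's theorem give, respectively,
\begin{equation}\label{eq:rho}
U_\nu(t)=\frac2\pi\int_0^\infty V_\nu(y^2,t)\dd y\quad\text{and}\quad\int_0^\infty\rho(y)^2\dd y=\int_0^1\frac{2r}{r\sqrt{m(r)}}\dd r=2\M_\nu(t).
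\end{equation}
We compare $V_\nu(y^2,t)$ with $\rho(y)^2$.

If $m(r)>0$, averaging $|f(t)|\le r\norm f+|f(t')|$ over $t'\in B(t,r)$ gives $|f(t)|\le r\norm f+m(r)^{-1/2}\norm f_{L^2(\nu)}$. By~\eqref{eq:V} and the Cauchy--Schwarz inequality,
\[
V_\nu(y^2,t)\le r^2+\frac1{y^2m(r)} .
\]
The right-hand side is at most $2r^2$ when $\rho(y)<r\le1$. As also $V_\nu\le1$, we conclude that $V_\nu(y^2,t)\le2\rho(y)^2$.

For the lower bound let $r<\rho(y)$. Let $u$ be the component of $k_t$ orthogonal to $\{k_{t'}:t'\notin B(t,r)\}$. Then $\norm u^2$ is the conditional variance in the definition, so $\norm u\ge cr$. The function $f=u/\norm u^2$ vanishes outside $B(t,r)$ and satisfies $f(t)=1$ and $\norm f\le1/(cr)$. On the ball, $|f|\le1+r\norm f\le2/c$. Inserting $f$ in~\eqref{eq:V} gives
\begin{equation}\label{eq:bump}
V_\nu(y^2,t)\ge\frac{c^2}{r^{-2}+4y^2m(r)}\ge\frac{c^2r^2}5 .
\end{equation}
Hence $V_\nu(y^2,t)\ge c^2\rho(y)^2/5$. Now~\eqref{eq:rho} proves~\eqref{eq:twosided}, since $4/(5\pi)>1/4$ and $8/\pi<3$.

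Part (a) follows from~\eqref{eq:minimax}. If some RKHS contains the samples, there is an admissible $\nu$, and $\M_\nu$ is finite by~\eqref{eq:twosided}. Conversely, let $\M_\nu$ be finite and let $F$ be a finite subset of $\{\M_\nu\le L\}$. Let $\nu'$ be the image of $\nu$ under a measurable map that sends each point to a $d_K$-nearest point of $F$. For $t\in F$ this map sends $B(t,r/2)$ into $B(t,r)$, so $\M_{\nu'}(t)\le2L$. By~\eqref{eq:minimax} applied to $F$, we get $\kappa(F)\le\max_FU_{\nu'}\le6L$. The sets $\{\M_\nu\le L\}$ therefore have finite capacity, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Examples}

In this section $T\subset\R^d$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Stationary Kernels}

Let $K(t,t')=\int\e^{\ii\omega\cdot(t-t')}\dd\Lambda(\omega)$ for a symmetric probability measure $\Lambda$ on $\R^d$, and let $Q_k=k+[0,1)^d$.

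\begin{theorem}\label{thm:stationary}
Let $T$ have positive outer Lebesgue measure. Some RKHS contains the samples if and only if
\begin{equation}\label{eq:amalgam}
\sum_{k\in\Z^d}\sqrt{\Lambda(Q_k)}<\infty .
\end{equation}
If this holds and $T$ is bounded, one may take the stationary kernel $R$ with spectral density
\[
\varrho(\xi)=\sum_{k\in\Z^d}\sqrt{\Lambda(Q_k)}\,\big[(1+|\xi-k|)^{-d-1}+(1+|\xi+k|)^{-d-1}\big].
\]
\end{theorem}

\begin{proof}
We complexify the spaces, which does not affect singular values. The space $H(K)$ consists of the functions $\int\e^{\ii\omega\cdot t}g(\omega)\dd\Lambda(\omega)$ on $T$, normed by the smallest possible $\norm g_{L^2(\Lambda)}$.

Assume~\eqref{eq:amalgam} and let $T$ be bounded. Then $\varrho$ is integrable, and $H(R)$ consists of the functions $\int\e^{\ii\xi\cdot t}u(\xi)\dd\xi$ on $T$, normed by the smallest possible $\norm u_{L^2(1/\varrho)}$. Choose a Schwartz function $h$ such that $\int\e^{\ii\xi\cdot t}h(\xi)\dd\xi=1$ on $T$. Then $g$ and $u=\int h(\cdot-\omega)g(\omega)\dd\Lambda(\omega)$ represent the same function on $T$. The map $g\mapsto u$ has squared Hilbert--Schmidt norm
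\[
\iint\frac{|h(\xi-\omega)|^2}{\varrho(\xi)}\dd\xi\dd\Lambda(\omega)\le C\sum_{k:\,\Lambda(Q_k)>0}\frac{\Lambda(Q_k)}{\sqrt{\Lambda(Q_k)}}<\infty .
\]
Hence $R\gg K$. Every bounded set thus has finite capacity, and Theorem~\ref{thm:general} covers unbounded $T$.

Conversely, suppose that some RKHS contains the samples. By Theorem~\ref{thm:general}, a set of positive outer measure has finite capacity. After intersecting it with a unit cube, translating, and taking the closure in $\R^d$, we obtain a compact $A\subset[0,1]^d$ with positive measure and finite capacity. Let $\nu$ be the uniform distribution on $A$, so that $\norm{\iota_\nu}_1<\infty$. Let $P_k=d^{-1}Q_k$ and, when $\Lambda(P_k)>0$, set
\[
f_k(t)=\Lambda(P_k)^{-1/2}\int_{P_k}\e^{\ii\omega\cdot t}\dd\Lambda(\omega)\quad\text{and}\quad g_k(t)=\e^{\ii k\cdot t/d}.
\]
The systems $(f_k)$ in $H(K)$ and $(g_k)$ in $L^2(\nu)$ are images of orthonormal systems under bounded operators. For $(g_k)$ this follows from orthogonality on $[0,2\pi d]^d$. Therefore $\sum_k|\ip{\iota_\nu f_k}{g_k}_{L^2(\nu)}|\le C\norm{\iota_\nu}_1$. For $\omega\in P_k$ and $t\in A$ we have $|(\omega-k/d)\cdot t|\le1$, so the $k$th term is at least $\cos(1)\sqrt{\Lambda(P_k)}$. Each unit cube $Q_k$ is a union of cubes $P_l$, and~\eqref{eq:amalgam} follows.
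\end{proof}

For example, a spectral density of order $|\omega|^{-2d}(\log|\omega|)^{-\beta}$ at infinity satisfies~\eqref{eq:amalgam} if and only if $\beta>2$. The condition does not require smoothness. When $d=1$, masses proportional to $j^{-4}$ at the points $\pm2^j$ satisfy it, although the kernel is not H\"older continuous of any order.

\subsection{Mat\'ern Kernels on Arbitrary Sets}

Let $s>0$ and suppose that $H(K)$ is norm-equivalent to the restriction of the Sobolev space $W_2^{s+d/2}(\R^d)$ to $T$. This holds for a Mat\'ern kernel of smoothness $s$ on any $T$. Let $D(t,r)$ be the open Euclidean ball and set
\[
\M_\nu^s(t)=\int_0^1\frac{r^{s-1}}{\sqrt{\nu(D(t,r))}}\dd r .
\]
The packing dimension $\dim_{\mathrm P}T$ is the infimum of those $\alpha$ for which $T$ is a countable union of bounded sets of upper box dimension at most $\alpha$~\cite[Chapter~5]{Mattila}.

\begin{theorem}\label{thm:matern}
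Let $T\subset\R^d$ be any non-empty set.
\begin{enumerate}
\item[(a)] $\kappa(T)$ is comparable to $\inf_{\nu\in\Pro(T)}\sup_{t\in T}\M_\nu^s(t)$. The constants depend only on $s$, $d$ and the norm-equivalence.
\item[(b)] Some RKHS contains the samples if and only if $\M_\nu^s$ is finite on $T$ for some $\nu\in\Pro(T)$.
\item[(c)] Such an RKHS exists if $\dim_{\mathrm P}T<2s$. None exists if $\dim_{\mathrm P}T>2s$, or if $T$ contains a compact set of positive $2s$-dimensional Hausdorff measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi$ be smooth and supported in $D(0,1)$, with $0\le\chi\le1$ and $\chi(0)=1$. For $r\le1$ the function $\chi((\cdot-t)/r)$ has norm at most $Cr^{-s}$ in $H(K)$. Thus $V_\nu(y^2,t)\ge c/[r^{-2s}+y^2\nu(D(t,r))]$. This is~\eqref{eq:bump} with $r^s$ in place of $r$, and the same integration gives
\begin{equation}\label{eq:matern-lower}
U_\nu(t)\ge c\,\M_\nu^s(t).
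\end{equation}

We next show that
\begin{equation}\label{eq:matern-upper}
\kappa(F)\le C\max_{t\in F}\M_\nu^s(t)\quad\text{for every finite }F\subset T\text{ and }\nu\in\Pro(T).
\end{equation}
We may assume that the maximum is finite. Moving mass to the nearest point of $F$ increases $\M_\nu^s$ on $F$ by a factor of at most $2^s$, so we may also assume that $\nu\in\Pro(F)$. Let $\mathcal D_j$ be the dyadic cubes of side $2^{-j}$ and put
\[
W(\mu)=\sum_{j=0}^\infty2^{-js}\sum_{Q\in\mathcal D_j}\sqrt{\mu(Q)} .
\]
The space $W_2^{s+d/2}(\R^d)$ has a Riesz basis of functions $2^{-js}\psi(2^j\cdot-k)$, where $j\ge0$, $k\in\Z^d$, and $\psi$ belongs to a finite set of bounded and compactly supported wavelets or, for $j=0$, scaling functions~\cite{Meyer}. The trace norm of an operator is at most a constant times the sum of the norms of the images of a Riesz basis. Hence $\En(\mu)\le CW(\mu)$.

Let $3Q$ be the union of $Q\in\mathcal D_j$ and its neighbours. It contains $D(t,2^{-j})$ for every $t\in Q$. For $\mu\in\Pro(F)$ the Cauchy--Schwarz inequality gives
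\[
W(\mu)^2\le\Big(\sum_{j,Q}2^{-js}\sqrt{\nu(3Q)}\Big)\Big(\sum_{j,Q}2^{-js}\frac{\mu(Q)}{\sqrt{\nu(3Q)}}\Big)\le3^dW(\nu)\cdot C\int\M_\nu^s\dd\mu ,
\]
where the sums run over cubes with $\mu(Q)>0$. As $F$ is finite, $W(\nu)<\infty$, and the choice $\mu=\nu$ shows that $W(\nu)\le C\max_F\M_\nu^s$. The display then gives such a bound for every $W(\mu)$, which proves~\eqref{eq:matern-upper}.

Part (a) follows from~\eqref{eq:minimax}, \eqref{eq:matern-lower} and~\eqref{eq:matern-upper}. For (b), an admissible $\nu$ has finite $\M_\nu^s$ by~\eqref{eq:matern-lower}, and the sets $\{\M_\nu^s\le L\}$ have finite capacity by~\eqref{eq:matern-upper}. Now apply Theorem~\ref{thm:general}.

For (c), suppose that $A\subset T$ meets $N_j$ cubes in $\mathcal D_j$. Then $W(\mu)\le\sum_j2^{-js}\sqrt{N_j}$ for every empirical measure $\mu$ on $A$. Hence $\kappa(A)<\infty$ if $A$ is bounded and has upper box dimension less than $2s$. Conversely, if $A$ contains $N$ points at mutual distances at least $r\in(0,1]$, then~\eqref{eq:matern-lower} for their empirical measure gives $\kappa(A)\ge cr^s\sqrt N$. A set of finite capacity is therefore bounded and has upper box dimension at most $2s$. This proves both claims on $\dim_{\mathrm P}T$. In the remaining case Frostman's lemma~\cite[Chapter~8]{Mattila} gives $\nu\in\Pro(T)$ with $\nu(D(t,r))\le Cr^{2s}$ for all $t$ and $r$. Then $U_\nu\equiv\infty$ by~\eqref{eq:matern-lower}, and Theorem~\ref{thm:general}(iv) fails.
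\end{proof}

In particular, a Mat\'ern process on a smooth submanifold of dimension $m$ has its samples in some RKHS if and only if $s>m/2$, whatever the ambient dimension. For sets with interior the threshold $d/2$ is due to Steinwart~\cite[Section~4]{Steinwart24}.

\subsection{Brownian Motion and Orthogonal Series}\label{sec:brownian}

Let $T\subset[0,1]$ and $K(t,t')=\min\{t,t'\}$. The kernel $(1+K)/2$ satisfies the hypothesis of Theorem~\ref{thm:matern} with $d=1$ and $s=1/2$. Adding one to a kernel increases capacities by an amount between zero and one, so the two kernels have the same sets of finite capacity. Hence Brownian motion has its samples in an RKHS on every set of packing dimension less than one, and on no set of positive Lebesgue measure.

Let $\sum_na_n^2\le1$ with $a_n\neq0$, and let $T=\{\sum_{n\le m}a_n^2:m\ge1\}$. The zero-mean processes on $T$ with covariance $K$ are exactly the sequences of partial sums of $\sum_na_n\xi_n$, where the $\xi_n$ are zero-mean and orthonormal. By Theorems~\ref{thm:bounded} and~\ref{thm:matern}(a), all these sequences are almost surely bounded if and only if
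\[
\sup_{t\in T}\int_0^1\frac{\mathrm dr}{\sqrt{r\,\nu(D(t,r))}}<\infty\quad\text{for some }\nu\in\Pro(T).
\]
This is the boundedness form of Paszkiewicz's theorem~\cite{Paszkiewicz,Bednorz}. Theorems~\ref{thm:majorising}(a) and~\ref{thm:matern}(a) extend it to all strongly locally nondeterministic covariances and to all Mat\'ern covariances.

\section{Maximum Likelihood Estimation}\label{sec:mle}

Let $K(t,t')=\exp(-(t-t')^2/(2\ell^2))$ on $\R$. In this section $(\phi_n)$ denotes the orthonormal basis
\[
\phi_n(t)=\frac{(t/\ell)^n}{\sqrt{n!}}\exp\Big(-\frac{t^2}{2\ell^2}\Big),\qquad n\ge0,
\]
of $H(K)$~\cite{SteinwartHushScovel}. Suppose that a fixed function $f$ is modelled as a Gaussian process with covariance $\sigma^2K$, and let $\mathsf f_N$ be the vector of its values at distinct points $t_1,\dots,t_N$. The maximum likelihood estimate of $\sigma^2$ is $\hat\sigma_{f,N}^2=\mathsf f_N^{\mathsf T}\mathsf K_N^{-1}\mathsf f_N/N$.

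For $f(t)=t^p$ and $t_i=i/N$, Xu and Stein~\cite{XuStein} conjectured that $\hat\sigma_{f,N}^2$ is asymptotic to a constant times $N^{p-1/2}$. They proved this for $p=0$ and obtained a lower bound for $p=1$. Karvonen~\cite[Section~6]{Karvonen} explained the conjecture heuristically through the coefficients of $f$ in the basis $(\phi_n)$; see also~\cite{DetteZhigljavsky}, and~\cite{PramanickKarvonen} for recent work on estimating $\ell$. We show that these coefficients govern the estimate for every bounded design.

\begin{theorem}\label{thm:mle}
Let $a>0$ and $b=8\e a/\ell+4$. Let $f=\sum_{n\ge0}f_n\phi_n$, where $|f_n|$ grows at most polynomially. Then, as $N\to\infty$,
\[
\sum_{n<N-b\sqrt N}f_n^2-o(1)\le N\hat\sigma_{f,N}^2\le\sum_{n\le N+b\sqrt N}f_n^2+o(1)
\]
uniformly over all distinct $t_1,\dots,t_N\in[-a,a]$.
\end{theorem}

\begin{proof}
By rescaling we may take $\ell=1$. The seminorm $\norm f_N=(\mathsf f_N^{\mathsf T}\mathsf K_N^{-1}\mathsf f_N)^{1/2}$ depends only on values at the points. On $H(K)$ it equals $\norm{P\,\cdot\,}$, where $P$ is the orthogonal projection onto the span of the $k_{t_i}$. Let $L$ be the operator of interpolation at the points from the span of $\phi_0,\dots,\phi_{N-1}$. It is a bounded projection on $H(K)$ with the same null space as $P$.

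We first bound $L_{nm}=\ip{L\phi_m}{\phi_n}$ for $n<N\le m$. The polynomial interpolant of $t^m$ has the Newton form
\[
\sum_{j<N}h_{m-j}(t_1,\dots,t_{j+1})\prod_{i\le j}(t-t_i),
\]
where the complete homogeneous symmetric polynomial $h_{m-j}$ is a sum of $\binom mj$ monomials. The coefficient of $t^n$ therefore has modulus at most $\sum_j\binom mj\binom jna^{m-n}\le\binom mn(2a)^{m-n}$. Using $x^k/k!\le\exp(\e x-k)$ we get
\[
|L_{nm}|\le\sqrt{\frac{n!}{m!}}\binom mn(2a)^{m-n}\le\frac{(2a\sqrt m)^{m-n}}{(m-n)!}\le\exp\big(2\e a\sqrt m-(m-n)\big).
\]
Since $\sqrt m\le\sqrt N+(m-n)/(2\sqrt N)$, for $\sqrt N\ge2\e a$ this gives
\begin{equation}\label{eq:entries}
|L_{nm}|\le\exp\big(-\sqrt N-(m-n)/4\big)\quad\text{whenever }m-n\ge b\sqrt N .
\end{equation}

Split the series as $f=f_-+f_\circ+f_+$, where $f_-$ contains the indices below $N-b\sqrt N$ and $f_+$ those above $N+b\sqrt N$. Call a quantity negligible if it decays faster than every power of $N$, uniformly in the points. The series for $f_+$ converges pointwise and $\norm{\phi_m}_N=\norm{L\phi_m}_N\le\norm{L\phi_m}$. Hence
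\[
\norm{f_+}_N\le\sum_{m>N+b\sqrt N}|f_m|\sum_{n<N}|L_{nm}|,
\]
which is negligible by~\eqref{eq:entries}. If $z$ is a unit vector with $Pz=0$, then $Lz=0$, and so $\ip z{\phi_n}=-\sum_{m\ge N}L_{nm}\ip z{\phi_m}$ for $n<N$. Taking the supremum over such $z$ gives
\[
\norm{(I-P)f_-}\le\sum_{n<N-b\sqrt N}|f_n|\sum_{m\ge N}|L_{nm}|,
\]
which is negligible too. The function $g=f_-+f_\circ$ satisfies $\ip g{f_-}=\norm{f_-}^2$, so
\[
\norm g^2\ge\norm{Pg}^2\ge2\ip{Pg}{f_-}-\norm{f_-}^2\ge\norm{f_-}^2-2\norm g\,\norm{(I-P)f_-}.
\]
The claim follows because $\norm g$ grows at most polynomially and $\big|\norm f_N-\norm{Pg}\big|\le\norm{f_+}_N$.
\end{proof}

\begin{corollary}\label{cor:xustein}
Let $f(t)=t^p$ for an integer $p\ge0$. For any designs of $N$ distinct points in a fixed bounded interval,
\[
\hat\sigma_{f,N}^2\sim\frac{\ell^{2p}}{\sqrt{2\pi}\,(p+1/2)}\,N^{p-1/2}\quad\text{as }N\to\infty .
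\]
\end{corollary}

\begin{proof}
Expanding $\exp(t^2/(2\ell^2))$ as in~\cite{Karvonen} shows that the non-zero coefficients of $f$ have indices $n=2k+p$ and satisfy
\[
f_n^2=\ell^{2p}\frac{(2k+p)!}{4^k(k!)^2}\sim\ell^{2p}\sqrt{2/\pi}\;n^{p-1/2}.
\]
Only every second index contributes, so $\sum_{n<N}f_n^2\sim\ell^{2p}N^{p+1/2}/(\sqrt{2\pi}(p+1/2))$. Replacing $N$ by $N\pm b\sqrt N$ does not change this asymptotic, and Theorem~\ref{thm:mle} applies.
\end{proof}

The constant is the one originally conjectured by Xu and Stein. The alternative suggested in~\cite[Section~6]{Karvonen} is larger by the factor $2^{p+1/2}$, because it keeps $N$ non-zero terms instead of the terms of index below $N$. Theorem~\ref{thm:mle} also shows that $\hat\sigma_{f,N}$ is eventually bounded away from zero and infinity if $\liminf_nf_n^2>0$ and $\sup_nf_n^2<\infty$. These are the functions in the sample support set of~\cite{Karvonen}, so maximum likelihood treats them as it treats the samples, up to constant factors.

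\end{document}
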